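\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\point}[1]{\medskip\noindent{\bf #1)}\ }
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}\ }

\begin{document}

\title{{\bf Comments} on {\it Hermitian Hecke chains and the uniqueness of the
XXC and multiplicity models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hecke representations of cond-mat/9911072 are known to be XXC models.
A converse is proved, in every local dimension and with no ansatz.
If a Hecke generator with complex loop parameter $Q$ gives a Hermitian periodic
chain, then it is either Hermitian itself or a glueing of exactly two Hermitian
generators. For $|Q|<2$ and $Q^2\neq 2,3$, the only such chains are the XXC chains
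with a unitary twist and a chemical potential. For $2<|Q|<2\sqrt2$ and $Q^2$
irrational, the only ones of $sl(m)$ type are the twisted multiplicity models.
The bound $2\sqrt2$ is sharp.
\end{abstract}

\point{1}
Maassarani \cite{com} identified the representations of Zhou, Frahm and Gould
\cite{zfg} with the XXC models \cite{xxc}, which are the two-block case of the
multiplicity models \cite{amp}. It is observed in \cite{amp} that these chains are
Hermitian for real $q$ and, when there are two blocks, also for $|q|=1$.
We ask which {\bf other} Hecke representations give Hermitian chains.

Let $V$ be a Hilbert space of dimension $n$. A two-site operator with subscript $j$
acts on the sites $j,j+1$, and a one-site operator with subscript $j$ acts on site $j$.
A {\it Hecke generator} is an operator $U$ on $V\ot V$ with
\begin{equation}\label{hecke}
U^2=QU,\qquad U_1U_2U_1-U_1=U_2U_1U_2-U_2,\qquad Q=q+q^{-1}\in\mathbb C .
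\end{equation}
Equivalently, $R=q-U$ satisfies the braid relation and $R^2=1+\lambda R$, where
$\lambda=q-q^{-1}$. Let $H_N=\sum_{j=1}^N U_j$ on a ring of $N$ sites.
We say that {\it the chain is Hermitian} if $\alpha H_N+\beta$ is Hermitian for some
$N\geq3$ and some complex $\alpha\neq0$ and $\beta$.

The closest earlier work assumes the stronger condition $U=U^\dagger$. Bytsko
\cite{by1,by2,by3} found bounds and examples in that setting. Lechner, Pennig and
Wood \cite{lpw} classified the case $Q=2$ up to equivalence of representations, and
Lechner \cite{lec} treated $|Q|<2$. The stronger condition excludes the critical XXZ
chain. Other classifications fix a small $n$ \cite{hie} or assume conserved charges
\cite{mr}. Here $n$ is arbitrary, and the conserved charges are part of the conclusion.

\point{2}
The models that will appear are the following. Take an orthogonal decomposition
$V=A_1\oplus\dots\oplus A_l$, Hecke generators $U^{(i)}$ on $A_i\ot A_i$, and unitaries
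$F_{ij}:A_i\ot A_j\to A_j\ot A_i$ for $i<j$. Put
\begin{equation}\label{glue}
U|_{A_i\ot A_i}=U^{(i)},\qquad
U|_{(A_i\ot A_j)\oplus(A_j\ot A_i)}=
\begin{pmatrix} q&-F_{ij}^\dagger\\ -F_{ij}&q^{-1}\end{pmatrix}.
\end{equation}
This is the glueing of Gurevich and of Majid and Markl \cite{gur,mm}.
With $F_{ii}=q-U^{(i)}$, it is a Hecke generator if and only if
\begin{equation}\label{FFF}
(F_{jk}\ot1)(1\ot F_{ik})(F_{ij}\ot1)=(1\ot F_{ij})(F_{ik}\ot1)(1\ot F_{jk})
\qquad(i\leq j\leq k).
\end{equation}
Indeed, (\ref{FFF}) says that $D=R_1R_2R_1-R_2R_1R_2$ vanishes on the ordered products
$A_i\ot A_j\ot A_k$. These generate $V^{\ot3}$ under $R_1$ and $R_2$. The kernel of $D$
is invariant, since $DR_1=(\lambda-R_2)D$ and $DR_2=(\lambda-R_1)D$.

When all $U^{(i)}$ vanish we call (\ref{glue}) a {\it twisted multiplicity model}, and
for $l=2$ a {\it twisted XXC model}. In the latter case (\ref{FFF}) holds for
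{\bf every} unitary $F_{12}$. Taking the $F_{ij}$ to be flips gives the models of
\cite{xxc,amp}, and in particular those of \cite{zfg}.

\head{Theorem 1.}
{\it Let $U$ be a non-scalar Hecke generator. Its chain is Hermitian if and only if
$Q$ is real and one of the following holds:

(a) $U=U^\dagger$;

(b) $q=e^{i\gamma}$ with $0<\gamma<\pi$, and $U$ has the form (\ref{glue}) with exactly
two blocks, where $U^{(1)}$ and $U^{(2)}$ are Hermitian.

\noindent In both cases $H_N$ itself is Hermitian for every $N$.}

\point{3}
Here is the proof. In case (b), $U-U^\dagger=2i\sin\gamma\,(p_1-p_2)$, where $p$ projects
on $A_1$. This sums to zero on a ring, so the conditions are sufficient.

Conversely, put $T=\alpha(U-Q/2)$. Then (\ref{hecke}) reads
\begin{equation}\label{TT}
T^2=\omega,\qquad T_1T_2T_1-T_2T_1T_2=\kappa\,(T_1-T_2),
\end{equation}
with $\omega=\alpha^2Q^2/4$ and $\kappa=\alpha^2-\omega$. Write $T=K+iZ$ with $K,Z$
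Hermitian. By hypothesis $\sum_jZ_j$ is a scalar. Split $Z$ into a scalar, two traceless
one-site terms, and a term with vanishing partial traces. For $N\geq3$, the resulting
terms on different sites and bonds are orthogonal for the trace form. Hence
\[
Z=v+x_1-x_2,
\]
with $v$ real and $x$ Hermitian and traceless.

\head{The case $x=0$.}
Now $U$ is normal and non-zero, so $Q\neq0$ and $P=U/Q$ is an orthogonal projection.
As in \cite{by3}, (\ref{hecke}) gives $(P_1-P_2)^3=(1-Q^{-2})(P_1-P_2)$.
The operator $P_1-P_2$ is Hermitian, non-zero, and of norm at most one.
So $Q$ is real, $|Q|>1$, and (a) holds.

\head{The case $x\neq0$.}
Let $V_a$ be the eigenspace of $x$ with eigenvalue $a$, and let $\delta>0$ be the
difference between the largest and the smallest eigenvalue. The first relation in
(\ref{TT}) gives
\[
K^2=Z^2+{\rm Re}\,\omega,\qquad KZ+ZK={\rm Im}\,\omega .
\]
Suppose that $v\neq0$. Then $v$ and $\zeta=v+\delta\,{\rm sign}\,v$ are eigenvalues of
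$Z$, and $-\zeta$ is not. So $K$ preserves the $\zeta$-eigenspace and equals
${\rm Im}\,\omega/2\zeta$ there. Its compression to the $v$-eigenspace is
${\rm Im}\,\omega/2v$. Therefore
\[
v^2+{\rm Re}\,\omega\ \geq\ \frac{({\rm Im}\,\omega)^2}{4v^2}\ \geq\
\frac{({\rm Im}\,\omega)^2}{4\zeta^2}\ =\ \zeta^2+{\rm Re}\,\omega ,
\]
which contradicts $|\zeta|>|v|$. Thus $v=0$. Compressing both relations to the kernel of
$Z$ shows that $\omega$ is real and non-negative. We now have
\begin{equation}\label{KZ}
KZ=-ZK,\qquad K^2=Z^2+\omega .
\end{equation}
So $K$ maps $V_a\ot V_b$ into the sum of the $V_{a'}\ot V_{b'}$ with $a'-b'=b-a$.

Write $\langle\,\cdot\,\rangle_{ab}$ and $\langle\,\cdot\,\rangle_{abc}$ for the normalized
traces of compressions to $V_a\ot V_b$ and $V_a\ot V_b\ot V_c$. First let $a$ be the
largest eigenvalue and $b$ the smallest. Then $K$ exchanges $V_a\ot V_b$ and $V_b\ot V_a$,
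and
\[
\langle T_1T_2T_1\rangle_{aba}=(\delta^2+\omega)\langle K\rangle_{aa}+i\delta^3,\qquad
\langle T_2T_1T_2\rangle_{aba}=(\delta^2+\omega)\langle K\rangle_{aa}-i\delta^3 .
\]
Also $\langle T_1-T_2\rangle_{aba}=2i\delta$. Hence $\kappa=\delta^2$ and
$\alpha^2=\delta^2+\omega>0$. So $\alpha$ and $Q$ are real, and $|Q|<2$.
After dividing $T$ by $\alpha$ we may assume that $\alpha=1$. Then $Q=2\cos\gamma$,
$\omega=\cos^2\gamma$ and $\delta=\sin\gamma$.

The anti-Hermitian part of the cubic relation in (\ref{TT}) is
\begin{equation}\label{im}
Z_1K_2K_1+K_1K_2Z_1+K_1Z_2K_1-Z_1Z_2Z_1-(1\leftrightarrow2)=\delta^2(Z_1-Z_2).
\end{equation}
Apply $\langle\,\cdot\,\rangle_{abc}$, for any eigenvalues with $a\neq c$. The terms containing
both $K_1$ and $K_2$ drop out, because an intermediate eigenvalue $b'$ on the middle site
would have to satisfy both $b+b'=2a$ and $b+b'=2c$. Define
\[
M(a,b)=\langle K(x_2-a)K\rangle_{ab}=\langle K(x_1-b)K\rangle_{ab};
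\]
the two expressions agree by (\ref{KZ}). With $u=a-b$ and $w=b-c$,
\begin{align*}
\langle K_1Z_2K_1\rangle_{abc}&=(u+w)(u^2+\omega)+M(a,b),\\
\langle K_2Z_1K_2\rangle_{abc}&=(u+w)(w^2+\omega)-M(b,c).
\end{align*}
So (\ref{im}) becomes
\begin{equation}\label{MM}
M(a,b)+M(b,c)=f(b-c)-f(a-b),\qquad f(t)=t^3-\delta^2t .
\end{equation}
For $a\neq b$, the triples $(a,a,b)$ and $(a,b,b)$ give $M(a,a)-M(b,b)=2f(a-b)$.
Three distinct eigenvalues would then satisfy
\[
0=f(a-b)+f(b-c)+f(c-a)=3(a-b)(b-c)(c-a),
\]
which is impossible. So $x$ has exactly {\bf two} eigenvalues $a>b$, and $a-b=\delta$.

Now $M(a,b)=0$ and $f(\delta)=0$, so (\ref{MM}) gives $M(a,a)=0$. But $M(a,a)$ is a negative
multiple of the squared Hilbert--Schmidt norm of the block of $K$ from $V_a\ot V_a$ to
$V_b\ot V_b$. Hence $K$ preserves each of these two spaces, and $Z$ vanishes on them.
On $(V_a\ot V_b)\oplus(V_b\ot V_a)$, the operator $K$ is off-diagonal and $K^2=1$.
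Thus $U=\cos\gamma+K+iZ$ has the form (\ref{glue}), with $A_1=V_a$, $A_2=V_b$ and Hermitian
diagonal blocks. This proves Theorem~1.

\point{4}
Lechner \cite{lec} proves that a unitary solution of the braid relation with spectrum
$\{-1,t\}$, $t\neq\pm1$, exists only if $t\in\{\pm i,e^{\pm i\pi/3}\}$.
Let $U$ be a non-scalar Hermitian generator with $|Q|<2$. We saw that $|Q|>1$, so this
result applies to $qR$ with $t=q^2$, and it gives $Q^2\in\{2,3\}$.
For every other $Q\in(-2,2)$, case (a) is therefore empty, and the two blocks in case (b)
are scalars. This proves:

\head{Corollary.}
{\it Let $|Q|<2$ and $Q^2\neq2,3$. A non-scalar Hecke generator has a Hermitian chain if and
only if $Q$ is real and $U$ has the form (\ref{glue}) with two blocks and
$U^{(1)},U^{(2)}\in\{0,Q\}$. With $G=F_{12}+F_{12}^\dagger$, and $\epsilon=1$ on $A_1$ and
$\epsilon=-1$ on $A_2$,
\[
H_N={\rm const}-\sum_j\big(G_j+\Delta\,\epsilon_j\epsilon_{j+1}+J\epsilon_j\big),\qquad
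(\Delta,J)=(\pm Q/4,\,0)\ \ {\rm or}\ \ (0,\,\pm Q/2).
\]}
This is the XXC Hamiltonian with the $J$-term of \cite{zfg}, with the flip replaced by a
unitary. The two excluded values are real exceptions. For instance, at $Q=\sqrt2$ one may
take $A_1=\mathbb C^2$, $U^{(1)}=(1+\sigma^z\ot\sigma^x)/\sqrt2$, $A_2=\mathbb C$, $U^{(2)}=0$
and the flip for $F_{12}$. Theorem~1 still applies at these values.

\point{5}
For $|Q|>2$, Theorem~1 forces $U=U^\dagger$. Replacing $U$ by $-U$ if necessary, take $q>1$.
Let $\Lambda^k\subset V^{\ot k}$ be the subspace on which every $R_j$ equals $-q^{-1}$.
The representation is {\it of $sl(m)$ type} if $\Lambda^m\neq0$ and $\Lambda^{m+1}=0$.
Multiplicity models with $m$ blocks are of this type, and $m=2$ is the Temperley--Lieb case.

\head{Theorem 2.}
{\it Let $2<Q<2\sqrt2$, with $Q^2$ irrational. Every Hermitian Hecke generator of $sl(m)$
type, for any $m$ and $n$, is a twisted multiplicity model.}

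\smallskip
The proof occupies points 6) to 9) and is by induction on $n$. If $m=1$ then $U=0$, so assume
$m\geq2$. The plan is to construct a weight operator on $V$ and to show that its top
eigenspace splits off as the block $A_1$.

We use the following standard facts \cite{jon,wen}. Put $[k]=(q^k-q^{-k})/\lambda$.
The projection $\cA_k$ on $\Lambda^k$ and the symmetrizer $\cS_k$ satisfy
\begin{equation}\label{rec}
[k+1]\cA_{k+1}=[k]\cA_kU_k\cA_k-[k-1]\cA_k,\qquad
\cS_{k+1}=\cS_k-\frac{[k]}{[k+1]}\,\cS_kU_k\cS_k .
\end{equation}
The Hecke algebra is semisimple, with the branching rules of the symmetric group. Only
diagrams with at most $m$ rows occur here. The full twist acts on a diagram as $q^{2c}$,
where $c$ is the sum of the contents. So the positive braid $\sigma$ exchanging two adjacent
groups of sites has two properties:

\smallskip\noindent
(H1) On $\Lambda^k\ot V$ and on $V\ot\Lambda^k$, its singular value is $q^{-k}$ on
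$\Lambda^{k+1}$ and $q$ on the orthogonal complement.

\noindent
(H2) On the component of $\Lambda^k\ot\Lambda^k$ whose diagram has two columns of height $k$,
it is a scalar of modulus $q^k$.

\smallskip\noindent
Reflecting the chain gives a mirror image of each statement, which we use freely.

\point{6}
Let $\cM_k\subset\End(V^{\ot k})$ be the smallest family of unital $*$-algebras that contains
$U$ and is closed under tensor products and under partial traces over the first or last site.
Call a subspace {\it admissible} if its projection belongs to this family.
The next lemma adapts the partial-trace argument for unitary $R$-matrices in \cite{cl}.

\head{Lemma 1.}
{\it Let $Y$ be a finite-dimensional Hilbert space and $u:Y\ot V\to V\ot Y$ a unitary, with
iterates $u_k:Y\ot V^{\ot k}\to V^{\ot k}\ot Y$. If $u_2(1\ot U)=(U\ot1)u_2$, then
$u_k(1\ot x)=(x\ot1)u_k$ for all $x\in\cM_k$.}

\smallskip\noindent{\it Proof.}
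Only partial traces need checking. If the relation holds for $x\in\cM_{k+1}$, then on
$V^{\ot k}\ot Y\ot V$
\[
(u_k\ot1)(1\ot x)(u_k^\dagger\ot1)=(1\ot u^\dagger)(x\ot1)(1\ot u).
\]
Put $y=\tr_{k+1}x$. Tracing out the last two factors gives
$\tr_Y u_k(1\ot y)u_k^\dagger=(\dim Y)\,y$. So the Hilbert--Schmidt product of
$u_k(1\ot y)u_k^\dagger$ and $y\ot1$ equals the squared norm of either, and the two operators
coincide. The first site is treated in the same way. \hfill$\Box$

\smallskip
Put $W=\Lambda^m$, $E=\cA_m$ and $r=\dim W$. By (H1), $u=q^{-1}R_1\cdots R_m$ is a unitary from
$W\ot V$ to $V\ot W$, and Lemma~1 applies to it. By (H2), $u_m$ is a scalar on $W\ot W$.
For $x\in\cM_m$, Lemma~1 then gives $1\ot ExE=ExE\ot1$ on $W\ot W$. Hence
\begin{equation}\label{scalar}
ExE\in\mathbb C E\qquad(x\in\cM_m).
\end{equation}
Define the positive operators and functionals
\[
C=\frac{[m]}{r}\tr_{2,\dots,m}E,\quad C'=\frac{[m]}{r}\tr_{1,\dots,m-1}E,\quad
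\nu(x)=\tr Cx,\quad \mu(x)=\tr C'x .
\]
They replace the quantum traces of \cite{gur}, which need not be uniquely determined when
there are multiplicities. The ratio of $C$ and $C'$ is modelled on the weights of \cite{ny}.
For an admissible $A\subset V$ with projection $p$, write $\nu(A)=\nu(p)$ and $\mu(A)=\mu(p)$.
By (\ref{scalar}),
\begin{equation}\label{marg}
Ep_1E=\frac{\nu(A)}{[m]}E,\qquad Ep_mE=\frac{\mu(A)}{[m]}E .
\end{equation}
Since $\cA_{m+1}=0$, (\ref{rec}) gives $[m]EU_mE=[m-1]E$. Tracing this relation and its mirror
image, and using (\ref{rec}) again, we get
\begin{equation}\label{moments}
\begin{gathered}
\tr_1(C'_1U)=\tr_2(C_2U)=[m-1],\qquad \tr_2(C_2R)=q^m,\\
\tr_{k+1}(C_{k+1}\cA_{k+1})=\frac{[m-k]}{[k+1]}\,\cA_k .
\end{gathered}
\end{equation}
In particular, $W\subset\Lambda^k\ot\Lambda^{m-k}$ has {\it full support} on both factors,
and $C,C'$ are invertible.

On $m+1$ sites let $E'=1\ot E$. From $[m]ER_mE=q^mE$ we get $EuE=\pm E/[m]$, and therefore
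$EE'=\pm u^\dagger E'/[m]$. By Lemma~1,
\begin{equation}\label{zig}
(Ep_1)(p_{m+1}E')=\pm\,u^\dagger p_1E'/[m].
\end{equation}
Taking norms and using (\ref{marg}) gives
\begin{equation}\label{dim}
\nu(A)\mu(A)\geq1\qquad(A\neq0).
\end{equation}

\head{$C\ot C$ commutes with $U$.}
Let $P$ be the projection on $(u\ot1)(W\ot W)\subset V^{\ot2m}$. Trace out its last $m-1$ sites,
apply Lemma~1 to $C$, and trace out $m-1$ further sites. The result is
$\tr_{3,\dots,2m}P=(r/[m])^2\,C\ot C$. The range of $P$ belongs to the rectangular diagram with
two columns. There, the two eigenspaces of $U_1$ carry inequivalent representations of the Hecke
algebra of the sites $3,\dots,2m$. So $U_1P=Q\,\Pi P$ for a projection $\Pi$ acting on those
sites. By cyclicity of the partial trace, $U$ commutes with $\tr_{3,\dots,2m}P$.

The same holds for $C'$. It follows that $C^{\ot k}$ and $C'^{\ot k}$ commute with $\cM_k$.
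In particular $C$ and $C'$ are central in $\cM_1$, and we define the {\it weight operator}
$h\in\cM_1$ by
\[
C=q^{2h}C' .
\]
For $g=h$ or $g=\log C$, the total weight $\sum_jg_j$ commutes with $\cM_k$.
By (\ref{scalar}), it is constant on $W$.

\head{$C$ is not a scalar.}
Otherwise $\tr_2U=n[m-1]/[m]$, and (\ref{moments}) shows that
\[
\rho=\frac{\dim\Lambda^2}{n^2}=\frac{[m-1]}{Q[m]}\qquad{\rm and}\qquad
[m]^2=\frac{n\dim\Lambda^{m-1}}{r}
\]
are rational. Since $\rho(1-\rho)=([m]^2-1)/(Q^2[m]^2)\neq0$, so is $Q^2$. This is excluded.

\point{7}
Two inequalities now constrain the weights. Call $A\subset V$ {\it free} if it is non-zero and
admissible, and $U$ vanishes on $A\ot A$.

\head{Lemma 2.}
{\it If $A$ is free, then $\nu(A),\mu(A)\leq q^{m-1}$. If $\nu(A)=q^{m-1}$, the compression of $U$
to $A\ot A^\perp$ equals $q$.}

\smallskip\noindent{\it Proof.}
Let $s$ be the compression of $U$ to $A\ot V$. Compress $\cS_{k+1}\geq0$ to $A^{\ot k}\ot V$.
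By (\ref{rec}), $s\leq[k+1]/[k]$ for every $k$, so $s\leq q$. Also $s$ vanishes on $A\ot A$.
By (\ref{moments}), $[m-1]\leq q([m]-\nu(A))$, which is $\nu(A)\leq q^{m-1}$.
Equality forces $s=q$ on $A\ot A^\perp$, because $C$ is invertible. \hfill$\Box$

\smallskip
If $h=w$ on a free $A$, then $q^{2w}=\nu(A)/\mu(A)$. So (\ref{dim}) and Lemma~2 give
\begin{equation}\label{top}
|w|\leq m-1,\qquad\text{and }\ w=m-1\ \text{ implies }\ \nu(A)=q^{m-1}.
\end{equation}

\head{Lemma 3.}
{\it Let $A,B$ be orthogonal free subspaces on which $h$ equals $w_A$ and $w_B$. Suppose that the
compressions of $U$ to $A\ot B$ and $B\ot A$ are $q$ and $q^{-1}$. Then $w_A-w_B\geq2$.}

\smallskip\noindent{\it Proof.}
For $x,y\in\cM_1$, put $b(y,x)=\tr\big((C'y\ot Cx)R^{-1}\big)$. By Lemma~1,
\[
x_{m+1}E=q^{-2}R_m\cdots R_1\,x_1\,R_1\cdots R_mE .
\]
Using this and $\tr_2(C_2R)=q^m$, we find
\[
\frac{r}{[m]}\,b(y,x)=\tr\big(C_{m+1}Ey_mR_m^{-1}x_{m+1}E\big)
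=\pm\,q^{-1}\tr\big(Ey_m\,R_{m-1}\cdots R_1\,x_1E\big).
\]
By (H1), $R_{m-1}\cdots R_1$ has norm at most $q$ on $V\ot\Lambda^{m-1}$. The Cauchy--Schwarz
inequality gives
\[
|b(y,x)|^2\leq\mu(yy^\dagger)\,\nu(x^\dagger x).
\]
Restrict $x$ and $y$ to the span of the projections on $A$ and $B$, and use $R^{-1}=q^{-1}-U$.
The matrix
\[
\begin{pmatrix}
q^{-1}\sqrt{\mu(A)\nu(A)}&-\lambda\sqrt{\mu(A)\nu(B)}\\[2pt]
0&q^{-1}\sqrt{\mu(B)\nu(B)}
\end{pmatrix}
\]
is then a contraction. A real upper triangular contraction with diagonal $d,d'$ and corner $e$
has $e^2\leq(1-d^2)(1-d'^2)$. By (\ref{dim}), this gives $\mu(A)\nu(B)\leq q^{-2}$. Using
(\ref{dim}) once more,
\[
q^{2(w_A-w_B)}=\frac{\nu(A)\mu(B)}{\mu(A)\nu(B)}\geq\frac1{(\mu(A)\nu(B))^2}\geq q^4 .
\tag*{$\Box$}
\]

Call $X\subset V$ {\it closed} if $U$ preserves $X\ot X$. Let $X$ be closed, admissible, non-zero
and proper. By induction, $U$ restricts to a twisted multiplicity model on it, with blocks
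$X_1,\dots,X_l$. The partial trace $\tr_2(U|_{X\ot X})$ equals
\begin{equation}\label{blocks}
q\sum_{j>i}\dim X_j+q^{-1}\sum_{j<i}\dim X_j\qquad\text{on }X_i .
\end{equation}
These numbers are distinct, because $q^2$ is irrational. So the blocks are admissible, and
Lemma~3 applies to their weight spaces:

\smallskip\noindent
$(*)$\ \ {\it Every weight of $h$ in $X_i$ exceeds every weight in $X_{i+1}$ by at least $2$.}

\point{8}
We now show that {\it the top eigenspace $A$ of $h$ is proper and free, with weight $m-1$.}

\head{The case $m=2$.}
This is the only place where $Q<2\sqrt2$ is used directly. Since $\nu(V)=\mu(V)=Q<3$, (\ref{dim})
shows that $V$ is not an orthogonal sum of three non-zero admissible subspaces. So $C$ has exactly
two eigenspaces $A$ and $B$, of dimensions $n_A$ and $n_B$, and their projections span $\cM_1$.
The space $W$ has full support and a single weight for $\log C$. Hence
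$W\subset(A\ot B)\oplus(B\ot A)$. It follows that $A$ and $B$ are free and that $\mu(A)=\nu(B)$.
Put $d^2=\nu(A)\nu(B)$. Then $1\leq d\leq Q/2<\sqrt2$.

Let $p$ project on $A$. Let $P$ and $P'$ be the projections on $p_1W\subset A\ot B$ and
$p_2W\subset B\ot A$. Both have rank $r$. By (\ref{marg}) and (\ref{zig}), all principal angles
between the subspaces $p_1W\ot A$ and $A\ot p_2W$ of $A\ot B\ot A$ have cosine $1/d$.
The partial traces of $P$ and $P'$ onto $B$ belong to $\cM_1$, so both equal $r/n_B$ there. Thus
\[
\frac{r\,n_A}{d^2}=\tr(P_1P'_2)=\frac{r^2}{n_B},\qquad\text{that is,}\qquad d^2=\frac{n_An_B}{r}.
\]
If $d>1$, the two subspaces intersect trivially. Then $2rn_A\leq n_A^2n_B$, so $d^2\geq2$, a
contradiction. (This is the familiar gap between the Jones indices $1$ and $2$.)
Hence $d=1$. As $\nu(A)+\nu(B)=Q$, we can name the spaces so that $\nu(A)=q$ and $\nu(B)=q^{-1}$.
Then $h=1$ on $A$ and $h=-1$ on $B$.

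\head{The case $m\geq3$.}
Let $g=h$ if $h$ is not a scalar, and $g=\log C$ otherwise. Let $g_+>g_-$ be the extreme
eigenvalues of $g$, and $g_W$ the total weight on $W$. The two extreme eigenspaces are closed,
admissible and proper, and $h$ is constant on each. By $(*)$ each is a single block, so it is free.
The following lemma rests on a recurrence argument, in the spirit of the use of singular
directions in \cite{nz}.

\head{Lemma 4.}
{\it Let $Y$ be the top or the bottom weight space of $g$ in $\Lambda^{m-1}$. There is a proper
closed admissible $X\subset V$ with $Y\subset X^{\ot(m-1)}$.}

\smallskip\noindent{\it Proof.}
We treat the top space; for the bottom one, replace $g$ by $-g$. By full support, the weights of
$\Lambda^k$ are $g_W$ minus the weights of $\Lambda^{m-k}$. So $Y$ has weight $g_W-g_-$. The bottom
eigenspace of $g$ is free, so all weights of $\Lambda^2$ exceed $2g_-$. Hence all weights of
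$\Lambda^m\ot\Lambda^{m-2}$ are smaller than the weight of $Y\ot Y$.

The space $\Lambda^{m-1}\ot\Lambda^{m-1}$ has only two components, with column heights $(m-1,m-1)$
and $(m,m-2)$. An element of the Hecke algebra embeds the second in $\Lambda^m\ot\Lambda^{m-2}$, and
it preserves weights. So $Y\ot Y$ lies in the first component.

Consider the normalized braidings
\[
\tau_k=q^{-k}\sigma:\ \Lambda^{m-1}\ot V^{\ot k}\to V^{\ot k}\ot\Lambda^{m-1}.
\]
They are contractions by (H1), and $\tau_{k+l}=(1\ot\tau_l)(\tau_k\ot1)$. Say that
$L\subset V^{\ot k}$ {\it passes} if $\tau_k$ maps $Y\ot L$ isometrically onto $L\ot Y$. By (H2), $Y$
passes. Sums and tensor products of passing subspaces pass. So do their images under the Hecke algebra,
since $\tau_k$ and $\tau_k^\dagger$ intertwine its action.

Suppose that $L\subset V^{\ot k}\ot V^{\ot l}$ passes. We claim that its support $L'$ in $V^{\ot k}$
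passes. Let $\varrho$ be the partial trace over $V^{\ot l}$ of the projection on $L$. Let $P_Y$ project
on $Y$, and put $\Omega=\tau_k(P_Y\ot\varrho)\tau_k^\dagger$. Both factors of $\tau_{k+l}$ act
isometrically when applied in turn to $Y\ot L$, and the second does not touch $V^{\ot k}$. So $\tau_k$ is
isometric on $Y\ot L'$, and the partial trace of $\Omega$ over $\Lambda^{m-1}$ is $(\dim Y)\varrho$.
Thus the mean weight of the factor $V^{\ot k}$ is unchanged. The total weight is conserved, so the mean
weight of the factor $\Lambda^{m-1}$ is also unchanged, and it is the maximal weight. Therefore $\Omega$
is supported on $L'\ot Y$, and the claim follows by comparing dimensions. The same argument with
$\tau^\dagger$ applies to the support in $V^{\ot l}$. Hence every one-site support of $L$ passes.

Now start with the span $X$ of the one-site supports of $Y$. Repeatedly enlarge $X$ by the one-site
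supports of $U(X\ot X)$. At every stage $X$ is admissible and passes, and the process stops at a closed
subspace. If this were $V$, then (H1) would make $Y\ot V$ orthogonal to $W$. That contradicts full
support. \hfill$\Box$

\smallskip
In a twisted multiplicity model, a vector of $\Lambda^k$ has no component on a product of blocks in which
some block is repeated. This is clear for adjacent repetitions, and the $F_{ij}$ relate any other product
to one of these. So the space $X$ of Lemma~4 has at least $m-1\geq2$ blocks. By $(*)$, $h$ is not a scalar,
and thus $g=h$. The weight of $Y$ is a sum of weights from $m-1$ different blocks. Applying $(*)$ for the top
and for the bottom space $Y$ gives
\begin{align*}
g_W-g_-&\leq(m-1)g_+-(m-1)(m-2),\\
g_W-g_+&\geq(m-1)g_-+(m-1)(m-2).
\end{align*}
Subtracting and dividing by $m-2$, we get $g_+-g_-\geq2(m-1)$. By (\ref{top}), $g_+=m-1$.

\point{9}
It remains to split off $A$. Let $p$ be its projection and $p^\perp=1-p$. By (\ref{top}) and Lemma~2,
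$p_1R(p\ot p^\perp)=0$. Since $R^2=1+\lambda R$, the operator $R$ maps $A\ot A^\perp$ isometrically into
$A^\perp\ot V$. The projection on the image is $\Pi=R(p\ot p^\perp)R$, and
\[
Rp_1R^{-1}=p\ot p+\Pi-\lambda R(p\ot p^\perp).
\]
Conjugating the first relation in (\ref{marg}) by $R_1\cdots R_m$ gives
$[m]E'R_1p_1R_1^{-1}E'=\nu(A)E'$. Hence $\tr_2(C_2Rp_1R^{-1})=\nu(A)$. Multiply by $C'p^\perp$ and take the
trace. This gives the first of the two identities
\[
\tr\big((C'\ot C)\Pi\big)=\nu(A)\mu(A^\perp),\qquad
\tr\big((C'\ot C')\Pi\big)=\mu(A)\mu(A^\perp).
\]
The second holds because $C'\ot C'$ commutes with $R$. As $\nu(A)=q^{2(m-1)}\mu(A)$, the positive operator
$C'\ot(q^{2(m-1)}C'-C)$ has zero trace against $\Pi$. Its kernel is $V\ot A$. So $R$ restricts to a unitary
\[
F:A\ot A^\perp\to A^\perp\ot A .
\]
The quadratic relation now gives the form (\ref{glue}) for the two blocks $A$ and $A^\perp$. In particular
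$A^\perp$ is closed. By induction it carries a twisted multiplicity model, with blocks $A_2,\dots,A_l$.
By (\ref{FFF}), Lemma~1 applies to $F$ and to the restriction of $U$ to $A^\perp\ot A^\perp$. So $F$ intertwines
the operator (\ref{blocks}), and $F(A\ot A_j)=A_j\ot A$ for every $j$. Taking $A_1=A$ completes the proof of
Theorem~2.

\point{10}
{\bf None} of the three hypotheses of Theorem~2 can be dropped. In a twisted multiplicity model, $U$ has rank
$\sum_{i<j}\dim A_i\dim A_j$.

For every $Q\geq2\sqrt2$ there is a Hermitian Temperley--Lieb generator with $n=4$ and rank $2$ \cite{by1}.
At $Q=\sqrt5$ there is one with $n=5$ and rank $5$; see the solutions with $Q^2=n=r$ listed in \cite{by2}.
Neither rank has the above form.

For every $q>1$, the eight-vertex matrix \cite{hie,by3}
\[
U=\tfrac12\big(Q-\sigma^z\ot1-1\ot\sigma^z-q\,\sigma^x\ot\sigma^x-q^{-1}\sigma^y\ot\sigma^y\big)
\]
is a Hermitian Hecke generator. It is not a twisted multiplicity model: the blocks would be spanned by the
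eigenvectors $e$ of $\tr_2U=Q-\sigma^z$, but $e\ot e$ is not an eigenvector of $U$. So the assumption of
$sl(m)$ type is also needed.

We do not classify the Hermitian generators with $|Q|\geq2$ that lie outside Theorem~2, nor the Hermitian blocks
at $Q^2=2,3$.

\point{11}
The twist produces no new representation of the Hecke algebra of the open chain. Suppose that the $U^{(i)}$ are
scalars. By (\ref{FFF}), the $F_{ij}^\dagger$ sort any product of blocks into increasing order by a well-defined
unitary. After sorting, the $U_j$ act only on the sequence of block labels, in a way that does not involve the
$F_{ij}$. So for every length, each representation in the Corollary and in Theorem~2 is unitarily equivalent to
the one built from flips. In these ranges the identification made in \cite{com} is therefore a general fact: a
Hermitian Hecke chain comes from an XXC or multiplicity representation, or from a graded version of XXC.

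\end{document}
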